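\documentclass[12pt,twoside]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\RR}{\mathbb R}
\newtheorem{defi}{Definition}
\newtheorem{pr}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{Le}[defi]{Lemma}
\newtheorem{Rem}[defi]{Remark}

\begin{document}
\title{The generic singularity of the one-dimensional quasilinear Smoluchowski-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions to the one-dimensional quasilinear Smoluchowski-Poisson system can blow up when the diffusion coefficient $a$ is integrable at infinity. We determine how they do so, with no symmetry or monotonicity assumption. For a class of coefficients containing $(1+u)^{-p}$, $1<p<2$, and the integrable logarithmic corrections of $(1+u)^{-1}$, an open and dense subset of the blow-up data leads to blow-up at a single point, with the law $\int_{\|u(t)\|_\infty}^\infty a\sim c\,(T-t)$ and an explicit profile which does not depend on the data. For $a(u)=(1+u)^{-p}$ this is the type~II rate $(T-t)^{-1/(p-1)}$. For $p\ge2$ we show instead that type~I blow-up is dense. Thus the system has a critical nonlinearity for the nature of its singularities, namely $p=2$.
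\end{abstract}

\section{Introduction.}\label{intro}

We study the quasilinear Smoluchowski-Poisson (SP) system
\begin{eqnarray}
u_t&=&\left(a(u)u_x-uv_x\right)_x\,,\qquad 0=v_{xx}+u-M\qquad\mbox{in }(0,T)\times(0,1),\label{sp1}\\
u_x&=&v_x=0\ \mbox{ for }x\in\{0,1\}\,,\qquad u(0)=u_0\,,\qquad \int_0^1v\,dx=0,\label{sp2}
\end{eqnarray}
a model of self-gravitating particles and of chemotactic cells. Here $M=\int_0^1u_0\,dx$, and $T$ is the maximal existence time.

Whether blow-up can occur is well understood. For $a(r)=(1+r)^{-p}$ it can if $p>1$ and cannot if $p<1$ \cite{CW}. Cie\'slak and Lauren\c cot \cite{CL} looked for a critical nonlinearity between these ranges and found that there is no critical mass at $p=1$. They later showed, under mild conditions near $r=0$, that blow-up is possible exactly when $a\in L^1(1,\infty)$ \cite{CL2}. The absence of a critical mass has since been established for several related systems \cite{CaF,CF}.

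These works do not describe the singularity. For linear diffusion in higher dimensions there is a detailed theory, which includes the stable type~II blow-up in the plane \cite{CGMN,RS} and the profiles of radially decreasing solutions in dimension at least three \cite{SW}. For nonlinear diffusion, upper bounds on radial profiles are proved in \cite{Fu}. To our knowledge, neither the blow-up set, nor the rate, nor the profile has been determined for \eqref{sp1}-\eqref{sp2}.

Our main result, Theorem~\ref{main}, determines all three for generic initial data. It covers a class of coefficients containing
\begin{equation}\label{ex}
a(r)=\frac1{(1+r)^p}\,,\quad p\in(1,2)\,,\qquad\mbox{and}\qquad a(r)=\frac{1}{(1+r)(\log(1+r))^{\alpha}}\,,\quad\alpha>1\,.
\end{equation}
For an open and dense subset of the data which blow up, there is a single blow-up point $x_0$ and
$$
\int_{\|u(t)\|_\infty}^\infty a(r)\,dr\sim c_*(T-t)\quad\mbox{ as }t\to T\,,
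$$
with $c_*>0$. So the integral which decides whether blow-up is possible also gives its rate. For the first example in \eqref{ex} we obtain
$$
\|u(t)\|_\infty\sim C(T-t)^{-1/(p-1)}\,,\qquad u(T,x)\sim\left(\frac{2(p-1)}{(p+1)^2\,|x-x_0|^2}\right)^{1/(p+1)},
$$
and for the second
$$
\log\|u(t)\|_\infty\sim C(T-t)^{-1/(\alpha-1)}\,,\qquad u(T,x)\sim\frac{\sqrt{(\alpha-1)/2}}{|x-x_0|\,\big|\log|x-x_0|\big|^{(\alpha+1)/2}}\,.
$$
Blow-up is said to be of type~I if $(T-t)\|u(t)\|_\infty$ is bounded, and of type~II otherwise. The rates above are of type~II, so for $1<p<2$ the type~I data are nowhere dense among the blow-up data. By Theorem~\ref{crit} they are dense for every $p\ge2$. In this sense $a(r)=(1+r)^{-2}$ is a critical nonlinearity in dimension one.

We work in the mass variable of \cite{CL}, recalled in Section~\ref{cv}, in which blow-up becomes the formation of a dead core. The closest earlier result belongs to that subject. Under symmetry and monotonicity assumptions, Guo, Ling and Souplet \cite{GLS} showed that solutions to $f_t=(f^m)_{yy}-f^\sigma$, $0<\sigma<m<1$, reach zero faster than the self-similar rate; see also the survey \cite{Gu}. The model for our genericity statement is the theorem of Herrero and Vel\'azquez \cite{HV} on the one-dimensional semilinear heat equation.

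In Section~\ref{set} we show that every solution has finitely many blow-up points and forms no Dirac mass at time $T$. The proof uses the reflection argument of Chen and Matano \cite{CM}. In Section~\ref{pert} we embed a given solution in a family with at most three parameters. We prove that the parameters for which several peaks merge at blow-up lie in a Lipschitz image of a set of lower dimension. The use of monotone families to obtain generic statements is in the spirit of \cite{FRS}, and steering perturbations by backward uniqueness is a known device, see e.g.\ \cite{CS}. Section~\ref{rate} contains the main theorem. There we use a function of Friedman-McLeod type \cite{FM}, intersection comparison with translates of a special solution (see \cite{Ga} for this method), and a barrier for the linearized equation. Section~\ref{two} treats $p\ge2$.

\section{The mass variable. Basic estimates.}\label{cv}

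Throughout, $a\in C^\infty((0,\infty))$ is positive, $a\in L^1(1,\infty)$, and $r^2a(r)$ is monotone for large $r$. We put $\Pi(r):=\int_r^\infty a(s)\,ds$, fix $M>0$, and set
$$
\mathcal X:=\Big\{u_0\in C^3([0,1]):\ u_0>0,\ u_0'(0)=u_0'(1)=0,\ \int_0^1u_0\,dx=M\Big\},
$$
with the $C^3$ topology. Each $u_0\in\mathcal X$ generates a unique maximal positive classical solution, and $\|u(t)\|_\infty\to\infty$ as $t\to T$ if $T<\infty$ \cite[Section~3]{CL}. Let $\mathcal B$ be the set of data with $T<\infty$.

Let $F(t,\cdot)$ be the inverse of $x\mapsto\int_0^xu(t,z)\,dz$, and let $f:=F_y=1/u(t,F)$. By \cite[Section~2]{CL},
\begin{equation}\label{feq}
f_t=\Psi(f)_{yy}-1+Mf\,,\qquad\Psi(s):=\Pi(1/s)\,,\quad\Psi(0)=0,
\end{equation}
on $(0,M)$ with homogeneous Neumann conditions, and $\int_0^Mf\,dy=1$. The map $u_0\mapsto f_0$ is a homeomorphism of $\mathcal X$ onto the analogous set of functions on $[0,M]$ with integral $1$, and we identify the two sets. We extend $f$ to an even $2M$-periodic function of $y$.

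With $\beta:=\Psi^{-1}$ we use the notation
$$
P:=\Psi(f),\quad V:=P_y,\quad\eta:=-P_t,\quad b:=\beta'(P)=\frac1{\Psi'(f)},\quad g:=1-Mf,
$$
$$
\omega:=b\eta=g-P_{yy},\qquad L:=b\,\partial_t-\partial_y^2,
$$
and we write $\beta''$ for $\beta''(P)$. Then $LP=-g$. Any derivative $Z$ of $P$ with respect to $t$, $y$ or a parameter solves
\begin{equation}\label{lin}
LZ=(\beta''\eta+Mb)Z\,.
\end{equation}
We also need $h:=G(P)-V^2/2$, where $G(P):=\int_0^P(1-M\beta)$. Direct differentiation gives
\begin{equation}\label{heq}
h_y=V\omega=\eta f_y\,,\qquad Lh=-2g\omega+\omega^2-\beta''V^2\eta\,.
\end{equation}

\begin{Le}\label{comp}
Let $R>0$. The solutions with $\|f_0\|_\infty+\|\Psi(f_0)_y\|_2\le R$, restricted to $t<\min\{T,R\}$, are uniformly bounded and have a common modulus of continuity. For $\delta>0$, each of their derivatives is uniformly bounded on $\{t\ge\delta,\ f\ge\delta\}$. For any two solutions, $e^{-Mt}\|f_1(t)-f_2(t)\|_1$ is non-increasing.
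\end{Le}

\noindent{\bf Proof.} The comparison principle gives $f\le Re^{Mt}$. The Liapunov functional $\int_0^M(V^2/2+G(P))\,dy$ of \cite{CL} has derivative $-\int_0^Mb\eta^2\,dy$, so $\|V(t)\|_2\le C$. Hence $f=\beta(P)$ is equicontinuous in $y$. By \eqref{feq}, its convolution in $y$ with a fixed mollifier is uniformly Lipschitz in $t$, and equicontinuity in $(t,y)$ follows. Thus \eqref{feq} is uniformly parabolic in a neighbourhood of fixed size of any point where $f\ge\delta$, and the interior estimates of \cite{LSU} apply. The last assertion is the usual $L^1$-contraction. \qed

\medskip

If $T<\infty$, then $f$ extends continuously to $t=T$. It is smooth up to that time away from the non-empty \emph{touch-down set} $S:=\{y:\ f(T,y)=0\}$.

We shall use two facts about a solution $w$ to a linear parabolic equation with smooth coefficients. It is assumed either to be periodic or to be defined on a rectangle and not to vanish on the lateral sides.
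\begin{itemize}
\item[(Z1)] If $w\not\equiv0$, the number of zeros of $w(t)$ (per period) is finite after the initial time and non-increasing, and it drops whenever $w(t)$ has a multiple zero \cite{An}.
\item[(Z2)] On a rectangle, if $w(t)$ takes the signs $(-,+,-)$ at three successive points, then so does $w$ at the initial time. Indeed, by the maximum principle each component of $\{w\neq0\}$ reaches the bottom of the rectangle.
\end{itemize}

\section{The blow-up set.}\label{set}

\begin{theo}\label{finite}
For every $u_0\in\mathcal B$ the set of blow-up points is finite, and $u(t)$ converges in $L^1(0,1)$ as $t\to T$.
\end{theo}

\noindent{\bf Proof of Theorem~\ref{finite}.} The constant solution is global, so $f_y\not\equiv0$. By (Z1), for $t$ close to $T$ the zeros of $f_y$ are simple. They form finitely many \emph{critical curves} per period, which consist alternately of non-degenerate minima and maxima.

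Each critical curve has a limit as $t\to T$. To see this, fix $y$ and suppose that $f_y(t,y)=0$ along a sequence $t\to T$. Then $f(t,y+z)-f(t,y-z)$ has a multiple zero at $z=0$ infinitely often, and so vanishes identically by (Z1). The vertical line through $y$ is then a critical curve itself. Hence no critical curve crosses a vertical line at times arbitrarily close to $T$.

We claim that every $y_0\in S$ is such a limit. Otherwise $f(t)$ is monotone, say increasing, on a fixed neighbourhood of $y_0$ for $t$ close to $T$. Then $f(T)=0$ on some interval $[y_0-2\delta,y_0]$. Take a smooth $\psi\ge0$ with integral $1$, supported in $(y_0-2\delta,y_0-\delta)$. For $t$ close to $T$,
\begin{equation}\label{test}
\frac d{dt}\int f\psi\,dy=\int(P\psi''-g\psi)\,dy\le-\frac12\,.
\end{equation}
By monotonicity, $f\ge(T-t)/2$ on $J:=(y_0-\delta,y_0)$. Since $\Psi'$ is monotone near $0$, we have $\Psi'(f)\le d(t):=C+\Psi'((T-t)/2)$ on $J$, and $d$ is integrable up to $T$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $J$, and let $E:=\int_Jf_y\varphi\,dy>0$. As $V\ge0$ on $\overline J$,
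$$
E'=\int_JV_{yy}\varphi\,dy+ME\ge-\frac{\pi^2}{\delta^2}\int_JV\varphi\,dy\ge-\frac{\pi^2}{\delta^2}\,d(t)E\,.
$$
So $E$ stays away from zero, whereas $E=-\int_Jf\varphi'\,dy\to0$. This proves the claim.

Therefore $S\cap[0,M]$ is finite, and $F(t)$ converges uniformly to a homeomorphism $F(T)$. Outside the finite set $F(T,S\cap[0,M])$, $u(t)$ converges locally uniformly to the derivative of $F(T)^{-1}$, whose integral is $M$. Convergence in $L^1$ follows from Scheff\'e's lemma. \qed

\medskip

A point of $S$ is an isolated zero of $f(T)$, so it is the limit of a curve of minima. We call it \emph{simple} if it is the limit of no other critical curve. A point of $S$ which is not simple is also the limit of a curve of maxima.

\begin{Rem}
The set $\mathcal B$ is non-empty for every $M$ (compare \cite{CL,CL2}). Indeed, take data which obey the bound of Lemma~\ref{comp} with a fixed $R$ and tend to zero uniformly on a fixed interval. By equicontinuity, \eqref{test} holds for $t<\min\{T,\tau\}$ with a fixed $\tau>0$. This forces $T<\tau$ once $\int f_0\psi\,dy<\tau/2$.
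\end{Rem}

\section{Perturbations. Peaks rarely merge at blow-up.}\label{pert}

Fix $f_0\in\mathcal B$ and $y_0\in S\cap[0,M]$. Let $n=3$ if $y_0\in(0,M)$ and $n=2$ otherwise. For $\lambda\in\RR^n$ put
$$
Q_\lambda(y):=\lambda_0+\lambda_1(y-y_0)^2+\lambda_2(y-y_0),
$$
the last term being omitted if $n=2$. Take $\ell\in(0,1/10)$ so small that the intervals of radius $3\ell$ centred at the points of $S$ are disjoint. Set
$$
I:=[y_0-2\ell,y_0+2\ell]\,,\qquad N:=\{\ell\le|y-y_0|\le2\ell\}\,.
$$
By compactness there is $\varepsilon\in(0,1/8)$ such that, whenever $|\lambda|=1$,
\begin{itemize}
\item[(a)] one of $|Q_\lambda|$, $|Q_\lambda'|$, $|Q_\lambda''|$ exceeds $2\varepsilon$ throughout $I$;
\item[(b)] each component of $\{4\ell/3\le|y-y_0|\le5\ell/3\}$ contains a point where $|Q_\lambda|>2\varepsilon$.
\end{itemize}

\begin{pr}\label{fam}
For every $t_0<T$ close enough to $T$ there are $\delta>0$ and an affine family $(f_0^\lambda)_{|\lambda|<\delta}$ in $\mathcal X$, with $f^0_0=f_0$, such that the solutions $f^\lambda$ and their existence times $T(\lambda)$ satisfy
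\begin{eqnarray}
\|f^\lambda(t_0)-f^{\lambda'}(t_0)-Q_{\lambda-\lambda'}\|_{C^2(I)}&\le&\varepsilon|\lambda-\lambda'|,\label{bottom}\\
\|f^\lambda(t)-f^{\lambda'}(t)-Q_{\lambda-\lambda'}\|_{C(N)}&\le&\varepsilon|\lambda-\lambda'|\label{side}
\end{eqnarray}
for $t_0\le t<\min\{T,T(\lambda),T(\lambda')\}$. Moreover, if $\lambda$ belongs to the open convex set
$$
\Lambda:=\{|\lambda|<\delta,\ \lambda_0<-|\lambda|/2\},
$$
then $T(\lambda)<T$, and the touch-down points of $f^\lambda$ in $[0,M]$ lie within $\ell/2$ of $y_0$.
\end{pr}

\noindent{\bf Proof.} Choose smooth even periodic functions $\psi_\lambda$ with mean zero, depending linearly on $\lambda$, such that $\psi_\lambda=Q_\lambda$ on $I$ and $\psi_\lambda=-\lambda_0$ within $2\ell$ of the other points of $S\cap[0,M]$.

The map $f_0\mapsto f(t_0)$ is $C^1$, and its derivative is the solution operator of $w_t=(\Psi'(f)w)_{yy}+Mw$. The adjoint equation has the backward uniqueness property, because $\Psi'(f)$ is positive and Lipschitz on $[0,t_0]\times\RR$. Hence this operator has dense range in $L^2(0,M)$. Applying this fact at a time slightly before $t_0$ and using parabolic smoothing, we can approximate $\psi_\lambda$ in $C^3$ by elements of the range. Since $\int w(t)\,dy=e^{Mt}\int w(0)\,dy$, their initial values can be taken with mean zero. We thus obtain a family such that $w:=f^\lambda-f^{\lambda'}$ satisfies, for small $\delta$,
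$$
\|w(t_0)-\psi_{\lambda-\lambda'}\|_{C^3}\le\varepsilon|\lambda-\lambda'|/2\,.
$$

By Lemma~\ref{comp}, $\|w(t)\|_1\le C|\lambda-\lambda'|$ for $t\ge t_0$, and $f^\lambda$ is uniformly close to $f$ when $\delta$ is small. So at distance at least $\ell/2$ from $S$ the functions $f^\lambda$ are bounded below, and $w$ solves a uniformly parabolic linear equation whose coefficients have bounded derivatives. Local estimates up to the time $t_0$ give $|w_t|\le C_1|\lambda-\lambda'|$ at distance at least $\ell$ from $S$, with $C_1$ independent of $t_0$. If $C_1(T-t_0)\le\varepsilon/2$, we obtain \eqref{side}, and also its analogue around the other points of $S\cap[0,M]$.

Let $\lambda\in\Lambda$. Then $Q_\lambda\le-|\lambda|/4$ on $I$. Hence, for some $\tau>0$, we have $f^\lambda(t)\le f(t+\tau)$ on $I$ at $t=t_0$ and on $\partial I$ afterwards. By comparison this holds on $I$, so $T(\lambda)\le T-\tau$. Around the other points of $S\cap[0,M]$ comparison gives $f^\lambda\ge f$, and $f$ is positive up to the time $T(\lambda)<T$. \qed

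\begin{pr}\label{peak}
If $n=2$, assume that $y_0$ is the only touch-down point of $f^\lambda$ in $[0,M]$ for each $\lambda\in\Lambda$. Then, for almost every $\lambda\in\Lambda$, all touch-down points of $f^\lambda$ are simple.
\end{pr}

\noindent{\bf Proof.} Let $E$ be the set of $\lambda\in\Lambda$ for which $f^\lambda$ has a non-simple touch-down point $y(\lambda)\in I$. We show that there is $c>0$ such that
\begin{equation}\label{lip}
c|\lambda-\lambda'|\le|T(\lambda)-T(\lambda')|+|y(\lambda)-y(\lambda')|\,,\qquad\lambda,\lambda'\in E\,.
\end{equation}
Then $E$ is a Lipschitz image of a subset of $\RR^{n-1}$, and so has measure zero.

Let $\lambda\ne\lambda'$ and consider
$$
w(t,y):=f^\lambda(t+\tau,y+\sigma)-f^{\lambda'}(t+\tau',y),
$$
where $\tau,\tau'\ge0$ and $\tau+\tau'+|\sigma|<c|\lambda-\lambda'|$. Let $y_-<y_+$ be the two points given by (b) for the direction of $\lambda-\lambda'$. If $c$ is small, \eqref{side} and Lemma~\ref{comp} show that $w(t,y_\pm)\neq0$ for $t\ge t_0$, as long as $w$ is defined. By \eqref{bottom}, $w(t_0)$ is within $2\varepsilon|\lambda-\lambda'|$ of $Q_{\lambda-\lambda'}$ in $C^2([y_-,y_+])$. In view of (a), after exchanging $\lambda$ and $\lambda'$ if necessary, $w(t_0)$ is of one sign, or monotone, or convex, for all such shifts at once. By (Z2), $w$ never shows the signs $(-,+,-)$ on $[y_-,y_+]$.

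Suppose now that $\lambda,\lambda'\in E$ violate \eqref{lip}. A curve of maxima of $f^\lambda$ tends to $y(\lambda)$, and a curve of minima of $f^{\lambda'}$ tends to $y(\lambda')$. Along both curves the values tend to zero. For small $s>0$, take on each curve the last point where the value is $s$. These two points are superposed by an admissible shift, for which $w$ has a strict local maximum in $y$ equal to zero. Moving the second point slightly forward along its curve makes $w$ positive there. This produces the signs $(-,+,-)$, a contradiction. \qed

\medskip

Next we vary $\lambda_0$ alone. For $\lambda\in\Lambda$ let $\Omega:=[t_0,T(\lambda))\times I$ and $Z:=\partial_{\lambda_0}P^\lambda$. By \eqref{bottom} and \eqref{side}, $Z\ge c_0>0$ on the parabolic boundary of $\Omega$, where $\eta$ and $V$ are bounded. All three functions solve \eqref{lin}, so
\begin{equation}\label{dom}
|\eta|+|V|\le C_0Z\qquad\mbox{and}\qquad LZ\ge-C_0|\beta''|Z^2\qquad\mbox{in }\Omega,
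\end{equation}
uniformly in $\lambda$. Considering a first contact point, we find that $Z\ge\underline Z$ on $[t_0,t^*]\times I$ for any smooth function $\underline Z<c_0$ on this set such that
\begin{equation}\label{touch}
L\underline Z<-C_0|\beta''|\,\underline Z^2\quad\mbox{ wherever }\underline Z=Z\,.
\end{equation}
Note also that $\sup_\Omega P^\lambda$ is as small as we wish if $\ell$, $T-t_0$ and $\delta$ are small.

\begin{Le}\label{slide}
Let $W$ stand for either $P^\lambda$ or $f^\lambda$. Assume that there are $c,\vartheta>0$ with the following property for all small $K>0$ and all $\lambda\in\Lambda$. If $t^*<T(\lambda)$ and
\begin{equation}\label{contact}
W\ge K(\theta-t)\ \mbox{ on }[t_0,t^*]\times I,\ \mbox{ with equality at }(t^*,y^*),
\end{equation}
then $\partial_{\lambda_0}W(t^*,y^*)\ge cK^{1-\vartheta}$. Then for almost every $\lambda\in\Lambda$ there is $K>0$ such that $W\ge K(T(\lambda)-t)$ in $\Omega$.
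\end{Le}

\noindent{\bf Proof.} Freeze all parameters but $\lambda_0$. By comparison on $I$, both $W$ and $T(\lambda)$ are non-decreasing in $\lambda_0$. Hence so is
$$
\theta(\lambda_0):=\inf_\Omega\,(t+W/K)\in[t_0,T(\lambda)]\,.
$$
If $\theta(\lambda_0)=T(\lambda)$, the desired bound holds. Otherwise the infimum is attained at some point $(t^*,y^*)$, and \eqref{contact} holds. Using this point as a competitor for slightly smaller values of $\lambda_0$ gives $\theta'(\lambda_0)\ge cK^{-\vartheta}$ whenever the derivative exists. Since $\int\theta'\le T-t_0$, the second alternative occurs on a set of measure at most $CK^\vartheta$. Let $K\to0$ and apply Fubini's theorem. The sets involved are measurable because $T(\lambda)$ is lower semicontinuous. \qed

\section{Generic rate and profile.}\label{rate}

\begin{theo}\label{main}
Assume that
\begin{equation}\label{H}
\lim_{r\to\infty}\frac{ra'(r)}{a(r)}=-p\in(-2,-1]\quad\mbox{ and }\quad r\mapsto\frac1{ra(r)}\ \mbox{ is concave for large }r\,.
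\end{equation}
There is a set $\mathcal G\subset\mathcal B$, open in $\mathcal X$ and dense in $\mathcal B$, such that for $u_0\in\mathcal G$ the solution has exactly one blow-up point $x_0$ and
\begin{equation}\label{law}
\lim_{t\to T}\ \frac1{T-t}\int_{\|u(t)\|_\infty}^\infty a(r)\,dr=c_*\in(0,\infty)\,.
\end{equation}
In particular, $(T-t)\|u(t)\|_\infty\to\infty$. For $t$ close to $T$, $u(t)$ has a unique maximum point $x_*(t)$, which tends to $x_0$, and
\begin{equation}\label{prof}
|x-x_*(t)|=(1+o(1))\int_{u(t,x)}^{\|u(t)\|_\infty}\frac{a(r)\,dr}{r\sqrt{2\left(\Pi(r)-\Pi(\|u(t)\|_\infty)\right)}}
\end{equation}
as $(t,x)\to(T,x_0)$. This includes $t=T$, with $x_*(T)=x_0$ and $\|u(T)\|_\infty=\infty$.
\end{theo}

Both examples in \eqref{ex} satisfy \eqref{H}. Evaluating the integrals in \eqref{law} and \eqref{prof} gives the formulas of the introduction.

\medskip

\noindent{\bf Proof of Theorem~\ref{main}.} We first translate \eqref{H}. Put
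$$
\kappa:=2-p\in(0,1]\,,\qquad\rho:=\frac{f\beta''}{b^2}=\frac fb\,\frac{db}{df}\,,\qquad\Theta(P):=\frac{Pb}{f}\,.
$$
By \eqref{H}, $b=f^2/a(1/f)$ is a concave function of $f$ near $0$, and $\rho\to\kappa$ as $f\to0$. Thus $b=f^{\kappa+o(1)}$. Since $P=\int_0^fdf/b$, Karamata's theorem gives $\Theta\to1/(p-1)$ if $p>1$ and $\Theta\to\infty$ if $p=1$. In both cases $\Theta=f^{o(1)}$. We fix $\xi_0>0$ and $q_0>1$ such that, for $P\le\xi_0$,
\begin{equation}\label{str}
g\ge\frac12\,,\qquad\frac\kappa2\le\rho\le1\,,\qquad\Theta\ge q_0\,,\qquad\frac{\beta''}{\beta'}=\frac{db}{df}\ \mbox{ is non-increasing}.
\end{equation}
In particular, $f/P\le b\to0$ as $P\to0$.

Let $f_0\in\mathcal B$. By \eqref{lin}, $L(e^{-Mt}\eta)\ge0$ where $P\le\xi_0$. Lemma~\ref{comp} and the minimum principle give $\eta\ge-C$ on $\{P\le\xi_0,\ t\ge T/2\}$. From a point of this set, move in the direction of decreasing $P$ to the nearest critical point, where $h=G(P)>0$. Integrating $h_y=\eta f_y$ along the way, we obtain
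\begin{equation}\label{apr}
\eta\ge-C\,,\qquad h\ge-Cf\,,\qquad V^2\le(2+o(1))P\ \mbox{ as }P\to0\,.
\end{equation}
These bounds are uniform, on bounded time intervals, for data in a neighbourhood of $f_0$.

The coefficient $\beta''$ in \eqref{lin} may be unbounded near a touch-down point. The following barrier, which is used three times, controls its effect.

\begin{Le}\label{bar}
There are $\varepsilon_0,\vartheta\in(0,1)$, $\xi_1\in(0,\xi_0]$ and $C>0$ with the following property. Let $0<\xi\le\xi_1$, $\theta\in\RR$ and $K>0$ satisfy $k:=K\beta(\xi)/\xi\le1$. Then there is a smooth function $\chi$ of $t<\theta$ and $P>0$ such that
$$
L\chi\le-K\beta''\qquad\mbox{and}\qquad0\le\chi\le C\,\Theta(\xi)^2k^\vartheta
$$
at all points where a solution to \eqref{feq} satisfies $0<K(\theta-t)\le P\le\xi$ and $V^2\le(2+\varepsilon_0)P$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{bar}.} If $p<3/2$, then $b^2/f$ is increasing near $0$, so $\beta''(P)\le C_1\beta''(\xi)$. The function $\chi:=2C_1K\beta''(\xi)P$ works, since $LP\le-1/2$ and $K\xi\beta''(\xi)\le k\,\Theta(\xi)^2$.

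Let $p\ge3/2$ and $q:=1/(p-1)$. Choose $1<q_1<q<q_2<2q_1-1$. We measure $P$ and $y^2$ in units of $\xi$, and $f$ and $t$ in units of $\beta(\xi)$. This preserves the identity $LP=-g$ and replaces $K$ by $k$ and $\xi$ by $1$. Since $P\beta''/\beta'\to q-1$, for small $\xi_1$ the rescaled coefficients satisfy
$$
b\ge P^{q_2-1}\,,\qquad\beta''\le CP^{q_1-2}\,,\qquad0<P\le1\,.
$$
Put $\nu:=q_1-1/2>1/2$, $\sigma:=\nu/q_2-1/2\in(0,1/2)$ and $d:=\theta-t+\varepsilon P^{q_2}$ with $\varepsilon\in(0,1)$. If $\varepsilon_0$ and $\xi_1$ are small, then
\begin{equation}\label{Pnu}
L(P^\nu)=-\nu P^{\nu-1}\left(g-(1-\nu)V^2/P\right)\le-cP^{\nu-1}\,.
\end{equation}
Moreover,
\begin{equation}\label{dd}
-Cb\le Ld\le-b\,,\qquad d_y^2\le C\varepsilon\,bd\,,\qquad|Vd_y|\le CbP\,.
\end{equation}
We fix $\varepsilon$ so small that $L(d^\sigma)\le-\sigma bd^{\sigma-1}/2$. Since $P^\nu\le Cd^{\sigma+1/2}$,
$$
L(P^\nu d^{-1/2})\le-cP^{\nu-1}d^{-1/2}+CbP^\nu d^{-3/2}\le-cP^{\nu-1}d^{-1/2}+Cbd^{\sigma-1}\,.
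$$
Finally $kd\le2P$, so $k^{1/2}P^{\nu-1}d^{-1/2}\ge ckP^{q_1-2}$. Therefore
$$
\chi:=C_2k^{1/2}\left(P^\nu d^{-1/2}+C_3d^\sigma\right)
$$
satisfies $L\chi\le-k\beta''$ for large $C_2$ and $C_3$. Also $\chi\le Ck^{1/2}d^\sigma\le Ck^{1/2-\sigma}$. \qed

\medskip

The first application bounds the blow-up rate from above for almost all parameters.

\begin{Le}\label{lower}
Take $\ell$, $T-t_0$ and $\delta$ small in Proposition~\ref{fam}. For almost every $\lambda\in\Lambda$ there is $K>0$ such that $P^\lambda\ge K(T(\lambda)-t)$ in $\Omega$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{lower}.} By \eqref{apr} we may assume that $P\le\xi_1$ and $V^2\le(2+\varepsilon_0)P$ in $\Omega$. Suppose that \eqref{contact} holds with $W=P$. Lemma~\ref{bar} with $\xi=\xi_1$ provides $\chi$ with $0\le\chi\le C_1K^\vartheta$. The function $\underline Z:=z(1+\chi/(C_1K^\vartheta))$ satisfies $z\le\underline Z\le2z$ and $L\underline Z\le-zK^{1-\vartheta}\beta''/C_1$. So \eqref{touch} holds for $z:=K^{1-\vartheta}/(8C_0C_1)$, and $\underline Z<c_0$ if $K$ is small. Hence $Z\ge z$, and Lemma~\ref{slide} applies. \qed

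\medskip

For the opposite bound we first study a special solution which is initially almost flat.

\begin{Le}\label{ref}
Let $s>0$ be small, and let $\varepsilon>0$ be small depending on $s$. The $2\pi$-periodic solution $\bar f$ to \eqref{feq} with $\bar f(0,y)=s-\varepsilon\cos y$ touches down at a finite time $\bar T$, exactly on $2\pi\mathbb Z$. Moreover, $0<\bar\eta\le\bar K$ for some constant $\bar K$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{ref}.} We omit the bars and take $\Psi(2s)\le\xi_1$. At $t=0$,
$$
\eta=\frac gb+\frac{\varepsilon\cos y}{b^2}\left(g\frac{db}{df}+Mb-1\right)+O(\varepsilon^2),
$$
where the coefficients are evaluated at $f=s$ and the remainder is $O(\varepsilon^2)$ in $C^1$ as a function of $\cos y$. The bracket is positive for small $s$, since $db/df=\rho\Theta/P\to\infty$. Thus initially
\begin{equation}\label{mono}
\eta>0\,,\qquad V>0\,,\qquad\eta_y\le0\qquad\mbox{on }(0,\pi)\,.
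\end{equation}
The first two inequalities persist by \eqref{lin}. The third persists because $w=\eta_y$ vanishes at $0$ and $\pi$ and solves
$$
w_t=(w_y/b)_y+(2\eta\beta''/b+M)w+(\beta''/\beta')'(P)\,V\eta^2,
$$
whose last term is non-positive by \eqref{str}. The maximum of $f$ decreases at rate at least $1/2$, so $T<\infty$. The proof of Theorem~\ref{finite} shows that $0$ is the only touch-down point in $[0,\pi]$.

\emph{Step 1: a preliminary bound on $\eta$.} Let $\gamma:=\kappa/6$, $\Phi:=(1+(f/f_*)^\gamma)^{-1}$ and $J:=V-y\Phi$. By the strong maximum principle, $V(t,\pi/2)\ge c>0$ up to $t=T$. Hence $J\ge0$ on the parabolic boundary of $(0,T)\times(0,\pi/2)$ if the constant $f_*>0$ is small. With primes denoting derivatives in $P$,
$$
LJ=(\beta''\eta+Mb)V+yg\Phi'+y\Phi''V^2+2\Phi'V\,.
$$
We substitute $V=J+y\Phi$, $\eta=(g-V_y)/b$ and $\Phi'=-\gamma b\Phi(1-\Phi)/f$. Up to multiples of $J$ and $J_y$ with locally bounded coefficients, $LJ$ then equals
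$$
\frac{yb\Phi}{f}\Big[(1-\Phi)\big(\rho-\gamma(g+2\Phi)\big)+(1-\rho)Mf\Big]+y^3\Phi^2b^2\frac{d^2\Phi}{df^2}\,.
$$
This is non-negative by \eqref{str} and the convexity of $\Phi$ in $f$. Therefore $J\ge0$.

It follows that $cy\le V\le y$ and $y^2\le CP$ on $(0,\pi/2)$. By \eqref{mono},
$$
\eta(t,y)\int_0^yb\le\int_0^y\omega\le y-V\le Cyf^\gamma\,.
$$
If $f(t,y)\le2f(t,0)$, the concavity of $b$ in $f$ gives $\int_0^yb\ge yb/2\ge yf/(2P)$. Otherwise $\int_0^yb\ge y^{-1}\int_0^ybV\ge f/(2y)\ge cyf/P$. In both cases
\begin{equation}\label{pre}
\eta\le Cf^{\gamma-1}P\,.
\end{equation}
This bound also holds on $[\pi/2,\pi]$, where the solution stays regular.

\emph{Step 2: boundedness.} Suppose that $\eta(t,0)=\max\eta(t)$ is unbounded. For large $K$ choose $t_1<t_2$ such that $\eta(t_1,0)=K$, $\eta(t_2,0)=2K$, and $K\le\eta(t,0)\le2K$ in between. As $K\to\infty$, both times tend to $T$. Put $w:=e^{-M(t-t_1)}\eta$ and $O:=\{t_1<t\le t_2,\ w>K\}$, and let $\xi:=\sup_OP$. By \eqref{pre},
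$$
k:=K\beta(\xi)/\xi\le C\beta(\xi)^\gamma,
$$
so $\xi\to0$ as $K\to\infty$. In $O$ we have $P\ge K(\theta-t)$ with $\theta:=t_2+P(t_2,0)/K$. We also have $V^2\le2P$, because $h>0$ by \eqref{heq} and \eqref{mono}. Since $Lw\le4K^2\beta''$, Lemma~\ref{bar} gives $L(w+4K\chi)\le0$ in $O$. The maximum principle, applied at $(t_2,0)$, yields
$$
2e^{-M(t_2-t_1)}\le1+C\,\Theta(\xi)^2\beta(\xi)^{\gamma\vartheta}\,.
$$
As $K\to\infty$, the left-hand side tends to $2$ and the right-hand side to $1$, a contradiction. \qed

\medskip

We now transfer this bound to an arbitrary simple touch-down point.

\begin{Le}\label{bdd}
If $y_0\in S$ is simple, then $\eta$ is bounded near $(T,y_0)$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{bdd}.} By \eqref{apr} only an upper bound is needed. Choose a rectangle $[t_0,T]\times I$ around $(T,y_0)$ which contains one critical curve, meets no other, and contains no other touch-down point. By the strong maximum principle, $f_y(T,y)\ne0$ for $y\in I\setminus\{y_0\}$. Take $s$ small, with $f>2s$ on the parabolic boundary. By compactness we can choose $\varepsilon<s/2$ so small that in the rectangle
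\begin{equation}\label{nd}
|f_y|>\varepsilon\ \mbox{ or }\ f_{yy}>\varepsilon\qquad\mbox{wherever }s/2\le f\le2s\,.
\end{equation}
Let $\bar f$ and $\bar K$ be given by Lemma~\ref{ref}.

\emph{Step 1: the region $h>\bar Kf$.} For arbitrary $\tau$ and $\sigma$, consider $w:=f-\bar f(\cdot+\tau,\cdot+\sigma)$ on $I$, starting at the time $\max\{t_0,-\tau\}$. It is positive on the lateral sides. If the starting time is $t_0$, it is positive at that time too. Otherwise it starts from $f-s+\varepsilon\cos(\cdot+\sigma)$, which does not show the signs $(-,+,-)$. Indeed, $f$ has no local maximum in $I$, so $f<s+\varepsilon$ between two points where $w<0$. At a positive maximum of $w$ between them we would have $|f-s|<\varepsilon$, $|f_y|\le\varepsilon$ and $f_{yy}\le\varepsilon$, contradicting \eqref{nd}. By (Z2), the signs $(-,+,-)$ never occur.

Suppose that $(P,V)$ at a point where $f<s-\varepsilon$ coincides with $(\bar P,\bar V)$ at some point, and superpose the two points. If $\eta>\bar\eta$ there, then $w=w_y=0$, $w_{yy}<0$ and $w_t<0$. This gives the signs $(-,+,-)$ slightly earlier, which is impossible. Hence $\eta\le\bar K$ at every such point.

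Now fix a small level $\xi$. Along the curve $\bar P=\xi$, the function $\bar h$ varies continuously and starts from $G(\xi)$ at the time when $\bar P(t,0)=\xi$. By \eqref{heq} it satisfies $\bar h\le G(\bar P(t,0))+\bar K\beta(\xi)$. So it takes every value in $(\bar K\beta(\xi),G(\xi)]$, with either sign of $\bar V$. Consequently there is $\xi_2>0$ such that
$$
\eta\le\bar K\quad\mbox{ wherever }P\le\xi_2\mbox{ and }h>\bar Kf\,.
$$

\emph{Step 2: the remaining region.} Let $O$ be the part of the rectangle where $t<T$, $P<\xi_2$ and $h<2\bar Kf$. In $O$ we have $V^2\ge(2-o(1))P$ as $P\to0$. Since $\Theta\ge q_0>1$, we can decrease $\xi_2$ and fix $c\in(0,1)$ such that $bV^2/f>2/(1-c)$ in $O$. On the parabolic boundary of $O$, $\eta$ is bounded by Step~1 and Lemma~\ref{comp}. Hence, by \eqref{apr}, the function
$$
J:=h+(A-c\eta)f
$$
is non-negative there for a large constant $A$, and $\eta>0$ wherever $J<0$.

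Suppose that $J$ has a negative minimum over $O\cap\{t\le t'\}$ for some $t'<T$. Put $Y:=(1-c)\eta+A>0$ at that point. The condition $J_y=0$ reads $cf\eta_y=bVY$. Using \eqref{lin}, \eqref{heq} and $Lf=-gb-\beta''V^2$, we find
\begin{eqnarray*}
LJ&=&(2-\rho)\frac{b^2V^2Y}{f}+(1-c\rho)\omega^2-\big((2-c)g+cMf\big)\omega-Agb\\
&\ge&bY\left(\frac{bV^2}{f}-\frac2{1-c}\right)>0\,.
\end{eqnarray*}
This is impossible at a minimum. Thus $J\ge0$, and so $\eta\le(2\bar K+A)/c$ in $O$. \qed

\medskip

Call $y_0\in S$ \emph{regular} if it is simple and $P\ge K(T-t)$ near $(T,y_0)$ for some $K>0$.

\begin{Le}\label{lim}
At a regular point, $\eta$ has a positive limit as $(t,y)\to(T,y_0)$.
\end{Le}

\noindent{\bf Proof of Lemma~\ref{lim}.} Given a small $\xi>0$, take a small rectangle around $(T,y_0)$ on which $P\le\xi$. Let $w$ solve $Lw=0$ in it for $t<T$, with $w=e^{-Mt}\eta$ on the parabolic boundary. By Lemma~\ref{bdd}, $0\le L(e^{-Mt}\eta)\le C\beta''$. Lemma~\ref{bar} with $\theta=T$ therefore gives
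$$
0\le e^{-Mt}\eta-w\le C\,\Theta(\xi)^2\left(\beta(\xi)/\xi\right)^\vartheta,
$$
and the right-hand side tends to zero with $\xi$. To show that $\eta$ has a limit, it thus suffices to show that $w$ has one for each fixed $\xi$.

On a smaller rectangle, $w_y$ is bounded. Indeed, it solves $\partial_tw_y=(w_{yy}/b)_y$ and is bounded on the parabolic boundary by interior estimates. Define $B$ by $B''(y)=\min_tb(t,y)$ and $B(y_0)=B'(y_0)=0$. Then $B>0$ away from $y_0$, and $L(t+B)\ge0$. For each $\delta>0$, comparison gives a constant $C_\delta$, independent of $t_1$, such that
$$
|w(t,y)-w(t_1,y_0)|\le\delta+C_\delta\left(t-t_1+B(y)\right),\qquad t_1\le t<T\,.
$$
So the oscillation of $w$ at $(T,y_0)$ vanishes, and $\eta$ has a limit $c_*$.

If $y_*(t)$ is the curve of minima, then
\begin{equation}\label{mu}
\mu(t):=P(t,y_*(t))=\int_t^T\eta(\tau,y_*(\tau))\,d\tau=(c_*+o(1))(T-t)\,.
\end{equation}
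Hence $c_*\ge K>0$. \qed

\medskip

We can now complete the proof. Let $\mathcal G$ be the set of data in $\mathcal B$ for which $S\cap[0,M]$ consists of a single regular point.

\emph{Rate and profile.} For $t$ close to $T$ we have $\mu(t)=\Pi(\|u(t)\|_\infty)$, so \eqref{mu} is \eqref{law}. Since $\mu/\beta(\mu)\to\infty$, it follows that $(T-t)\|u(t)\|_\infty\to\infty$. By \eqref{heq} and Lemma~\ref{bdd},
$$
|h-G(\mu)|\le C(f-\beta(\mu))\le Cb\,(P-\mu)\,.
$$
Thus $V^2=(2+o(1))(P-\mu)$ as $(t,y)\to(T,y_0)$. As $dx=f\,dy=\beta(P)\,dP/V$, we obtain
$$
|x-x_*(t)|=(1+o(1))\int_\mu^P\frac{\beta(\xi)\,d\xi}{\sqrt{2(\xi-\mu)}}\,,
$$
also for $t=T$. The substitution $\xi=\Pi(r)$ gives \eqref{prof}.

\emph{Openness.} Let $y_0$ be a regular point of a solution $f$, which may have other touch-down points. By Lemma~\ref{lim} there is a rectangle $[t_0,T)\times I$ around it in which $P\le\xi_0/2$ and $\eta\ge2c>0$. We may assume that $V(t_0)$ has exactly one zero in $I$, that this zero is simple, and that $V\ne0$ on $[t_0,T]\times\partial I$.

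Let $\delta>0$ be small and let $\tilde f_0$ be close enough to $f_0$. By continuous dependence and Lemma~\ref{comp}, for $t_0\le t<\min\{\tilde T,T+\delta\}$ we have $\tilde P\le\xi_0$ on $I$, $\tilde V\neq0$ on $\partial I$, and $\tilde\eta\ge c$ on the parabolic boundary. By \eqref{lin} and (Z1), $\tilde\eta\ge c$ on $I$, and $\tilde V$ has exactly one zero there, throughout this time interval. Choose $t_1<T$ with $P(t_1,y_0)<c\delta$. The same inequality holds for $\tilde P$ if $\tilde f_0$ is close enough, and it forces $\tilde T<T+\delta$. Hence $\tilde P\ge c(\tilde T-t)$ on $I$. We have shown that
\begin{itemize}
\item[(P)] $\tilde T\to T$ as $\tilde f_0\to f_0$, and nearby solutions have at most one touch-down point in $I$, which is regular.
\end{itemize}
If $f_0\in\mathcal G$, equicontinuity excludes touch-down of $\tilde f$ in $[0,M]\setminus I$. So $\mathcal G$ is open.

\emph{Density.} Let $\mathcal U\subset\mathcal X$ be an open set which meets $\mathcal B$. If some datum in $\mathcal U\cap\mathcal B$ has a touch-down point in $(0,M)$, apply Proposition~\ref{fam} to this datum and this point. Otherwise apply it to any datum in $\mathcal U\cap\mathcal B$ at a boundary touch-down point. We keep the family inside $\mathcal U$, so in the second case the additional assumption of Proposition~\ref{peak} holds. Proposition~\ref{peak} and Lemma~\ref{lower} then provide a datum in $\mathcal U\cap\mathcal B$ all of whose touch-down points are regular.

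Apply Proposition~\ref{fam} once more, to this datum and one of its touch-down points, with $\ell$ small. For small $\lambda\in\Lambda$ the perturbed solution touches down only near that point. By (P), its initial value belongs to $\mathcal G\cap\mathcal U$. \qed

\begin{Rem}
If $u_0\in\mathcal B$ is monotone, the only critical curves in $[0,M]$ are the endpoints, so there is one touch-down point and it is simple. By Lemma~\ref{bdd}, the profile \eqref{prof} and the bound $\Pi(\|u(t)\|_\infty)\le C(T-t)$ hold for every such $u_0$. In particular, under \eqref{H} every monotone blow-up is of type~II.
\end{Rem}

\section{The exponent $p=2$ is critical.}\label{two}

By Theorem~\ref{main}, type~I blow-up is nowhere dense in $\mathcal B$ when $a(r)=(1+r)^{-p}$ and $1<p<2$. This changes at $p=2$.

\begin{theo}\label{crit}
Let $a(r)=(1+r)^{-p}$ with $p\ge2$. The data which lead to type~I blow-up are dense in $\mathcal B$. In particular, no type~II blow-up is stable under perturbation of the initial data.
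\end{theo}

Unlike Theorem~\ref{main}, this result does not assert openness.

\medskip

\noindent{\bf Proof of Theorem~\ref{crit}.} Put $m:=p-1$ and $q:=1/m$. Then $\beta(P)=(mP)^q/(1-(mP)^q)$. For small $P$,
$$
f\asymp P^q\,,\qquad b\asymp P^{q-1}\,,\qquad|\beta''|\le CP^{q-2}\,,\qquad P\beta''/b\to q-1\,.
$$
Given $f_0\in\mathcal B$, take the family of Proposition~\ref{fam}, with $P$ small in $\Omega$. It suffices to check the assumption of Lemma~\ref{slide} for $W=f$. That lemma then gives arbitrarily small parameters $\lambda$ for which $\min f^\lambda(t)\ge c(T(\lambda)-t)$, which is the type~I bound.

So assume \eqref{contact} with $W=f$, and write $s:=\theta-t$. We must bound $\partial_{\lambda_0}f=bZ$ from below at $(t^*,y^*)$, and we do so by means of \eqref{touch}. Below, $z>0$ is a small constant independent of $K$.

\emph{The case $p=2$.} Here $b$, $1/b$ and $\beta''$ are bounded. So $\underline Z:=ze^{-t}$ satisfies \eqref{touch}, and $bZ\ge c$.

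\emph{The case $p\ge3$.} Let $\underline Z:=k\sqrt P$ with $k:=z(Ks)^{m/2-1}$. The factor $k$ is non-increasing in time, and $k\le CzP^{1/2-q}\le Cz$. At a point where $\underline Z=Z$, \eqref{dom} gives $V^2\le Cz^2P\le P/2$. Hence, at such a point,
$$
L\underline Z\le-\frac{k}{4\sqrt P}\left(2g-\frac{V^2}P\right)\le-\frac k{8\sqrt P}\,,\qquad|\beta''|\,\underline Z^2\le Ck^2P^{q-1}\le\frac{Czk}{\sqrt P}\,.
$$
So \eqref{touch} holds. At $(t^*,y^*)$ we have $P\asymp(Ks)^m$, whence $bZ\ge cz$.

\emph{The case $2<p<3$.} Now $1/2<q<1$. We first show that
\begin{equation}\label{grad}
V^2\le(2+o(1))P\quad\mbox{ as }P\to0,
\end{equation}
uniformly on bounded time intervals for data near $f_0$. Fix $\delta,\xi>0$ such that $2(\delta-P\beta''/b)<g$ and $g\ge1/2$ for $P\le\xi$. For large $A$, the function $J:=h+AP^{1+\delta}$ is positive on the parabolic boundary of $\{P<\xi,\ t>T/2\}$. At a first zero of $J$ we have $V\ne0$, so $J_y=0$ gives $\omega=-w$ with $w:=A(1+\delta)P^\delta$. Also $V^2\le2P(1+w)$ there. By \eqref{heq},
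$$
LJ=w\left[g+w-\left(\delta-\frac{P\beta''}{b}\right)\frac{V^2}{P}\right]>w\left[g+w-g(1+w)\right]\ge0,
$$
which is impossible. Thus $J>0$, and \eqref{grad} follows.

Fix $\nu\in(1/2,q)$ and put $d:=s+\varepsilon P^q$. By \eqref{grad}, the inequalities \eqref{Pnu} and \eqref{dd} hold in $\Omega$. Since $0<m-1<1$, we can fix $\varepsilon$ so small that $L(d^{m-1})\le-cbd^{m-2}$. Using $P^\nu\le Cd^{m\nu}$, we also have
$$
L(P^\nu d^{m-1-m\nu})\le-cP^{\nu-1}d^{m-1-m\nu}+Cbd^{m-2}\,.
$$
Let $k:=zK^{m-1+m\nu}$. For a small constant $\varepsilon'>0$, the function
$$
\underline Z:=k\left(d^{m-1}+\varepsilon'P^\nu d^{m-1-m\nu}\right)
$$
therefore satisfies $\underline Z\asymp kd^{m-1}$ and $L\underline Z\le-ckP^{\nu-1}d^{m-1-m\nu}$. By \eqref{contact}, $Kd\le CP^q$, so
$$
\frac{|\beta''|\,\underline Z^2}{|L\underline Z|}\le Ck\left(\frac d{P^q}\right)^{m-1+m\nu}\le Cz\,.
$$
Hence \eqref{touch} holds. At $(t^*,y^*)$ we have $b\asymp(Ks)^{1-m}$, and so
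$$
bZ\ge c\,(Ks)^{1-m}ks^{m-1}=czK^{m\nu}\,.
$$
As $m\nu<1$, Lemma~\ref{slide} applies, and the proof is complete. \qed

\end{document}
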